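# Exact Mode Complexity at Arbitrary Amplitude and in Generic Systems near 1:3 Internal Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krack, Bergman and Vakakis showed, by a first-order multiple-scales analysis of two coupled oscillators, that local damping produces a forced response whose modes are $90^\circ$ out of phase. They conjectured that their findings extend to generic systems near 1:3 internal resonance. We first remove the small parameter. The exact equations of their model have a periodic response with any prescribed lag in $(0^\circ,90^\circ]$, at every vibration level, for every strength of the hardening spring and for every frequency ratio. The only restriction on the system is an explicit damping bound, which is a damping ratio of 18% at 1:3 tuning. The proof rests on a scale-invariant inequality that controls all higher harmonics. We then prove the conjecture for periodic responses, allowing any number of degrees of freedom, any generic analytic potential and non-modal damping. At small amplitude the $90^\circ$ response exists, is unique, and maximizes the localization in the higher mode up to a relative error of second order. These statements are uniform in the ratio of damping to squared amplitude.

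## 1 Introduction

When one natural frequency of a structure is close to three times another, nonlinear forces transfer energy from the lower mode to the higher one [1]. If the higher mode is damped, a steady transfer requires a phase lag between the modes. Such a lag is referred to as mode complexity.

Krack, Bergman and Vakakis [2] studied this effect for two oscillators with a cubic spring and a single damper. Assuming weak nonlinearity, damping, forcing and detuning, they obtained three findings from the slow flow at a controlled vibration level:

- a response with a lag of $90^\circ$ always exists;
- it is the response most localized in the higher mode;
- it lies in a bounded range of the normalized detuning.

They conjectured an extension to generic systems near 1:3 resonance.

Quadrature conditions have since become a tool for tracking superharmonic resonances. Volvert and Kerschen [3] derived them for the Duffing oscillator by averaging. Porter and Brake [4] impose them within harmonic balance, and report cases in which the constraint has no solution. Li, Jain and Haller [5] compute internally resonant responses to weak forcing on spectral submanifolds.

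Rigorous results at large amplitude address other questions. Cenedese and Haller [6] justify the quadrature criterion between force and response, for small damping and forcing near a given conservative orbit. Breunung and Haller [7] prove the existence of periodic responses without smallness assumptions, but do not determine their phases. The higher harmonics cannot be ignored here: Sarkar [8] found that a small fifth harmonic can cancel the third, which leaves its phase undefined.

We know of no existence proof for the $90^\circ$ response at arbitrary amplitude, and no proof of the conjecture in [2]. The model is described in Sec. 2. Sec. 3 establishes existence without any perturbation assumption, and Sec. 4 treats generic systems. Sec. 5 compares the results with the slow flow and discusses sharpness and stability. Conclusions are drawn in Sec. 6, and two derivations are deferred to the appendices.

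## 2 Model description

Two equal masses are grounded by equal springs and coupled by a spring and a damper. A cubic spring grounds the left mass, whose displacement is $x=u+v$. The in-phase and out-of-phase modal coordinates obey [2]

$$
\begin{aligned}
\ddot u+\omega_1^2u+\tfrac{\gamma}{2}x^3&=F_ue^{i\Omega t}+\mathrm{c.c.},\\
\ddot v+2\delta\dot v+\omega_2^2v+\tfrac{\gamma}{2}x^3&=F_ve^{i\Omega t}+\mathrm{c.c.},
\end{aligned}\tag{1}
$$

with $0<\omega_1<\omega_2$, $\gamma>0$, $\delta>0$ and complex $F_u,F_v$. A force on the left mass alone corresponds to $F_u=F_v$.

Put $\theta=\Omega t$, and let $\langle\cdot\rangle$ be the mean over one period. A function with only odd harmonics is written $w=\sum_{n=1,3,\dots}\operatorname{Re}(w_ne^{in\theta})$. As in [2], the amplitudes, the level $\rho$, the localization angle $\psi$ and the lag $\Delta\beta$ are defined by

$$
a_1=\tfrac12|u_1|=\rho\cos\psi,\qquad a_2=\tfrac12|v_3|=\rho\sin\psi,\qquad \Delta\beta=\arg v_3-3\arg u_1 .\tag{2}
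$$

Also as in [2], the level is controlled, and the force that sustains it is an unknown. We say that these quantities are *measured at the spring* if $u_1,v_3$ are replaced by $x_1,x_3$.

## 3 Analysis at arbitrary amplitude

### 3.1 Maximum mode complexity

Define

$$
\omega_0^2=\frac{\omega_1^2+\omega_2^2}{2},\qquad \delta_c=\frac{\omega_2-\omega_0}{\sqrt2}.
$$

**Theorem 1.** *Let $0<\delta\le\delta_c$. For every $\gamma>0$, $\rho>0$ and $\Delta\beta\in(0,\pi/2]$ the following hold.*

*(a) For some $\Omega,F_u,F_v$, Eq. (1) has an exact periodic solution with level $\rho$, lag $\Delta\beta$ and $v_1=0$.*

*(b) For some $\Omega$ and $F_u=F_v$, it has an exact periodic solution with level $\rho$ and lag $\Delta\beta$, both measured at the spring.*

*These solutions contain only odd harmonics. They satisfy $0<\psi<\pi/2$, $3\Omega>\omega_0$ and*

$$
\sum_{n\ge5}n^2|x_n|^2<6\,|x_3|^2 .\tag{3}
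$$

*In case (a) with $\Delta\beta=\pi/2$, moreover,*

$$
|9\Omega^2-\omega_2^2|\le40\,\gamma\rho^2 .\tag{4}
$$

We split the Fourier series into leading harmonics and a tail, and apply a fixed-point theorem. This strategy goes back to Cesari [9] and to the error analysis of describing functions [10]. There the tail is controlled by weighing a bound on the nonlinearity against the attenuation of the linear system. We instead compare the work done on the tail with the work done on the third harmonic. The required inequality, proved in Appendix A, involves no system parameter.

**Lemma.** *Let $a\ge0$ and $z=\cos(3\theta+\varphi)$ with $\cos\varphi\ge0$. Let $h$ contain only odd harmonics $n\ge5$, with $\|h\|^2:=\sum n^2|h_n|^2\le6$. Then*

$$
\big\langle(a\cos\theta+z+h)^3\,(z-\tfrac32h)\big\rangle>0 .\tag{5}
$$

### 3.2 Dynamic stiffness at the nonlinear spring

Let

$$
Z_u=\omega_1^2-\omega^2,\qquad Z_v=\omega_2^2-\omega^2+2i\delta\omega,\qquad Z=\frac{2Z_uZ_v}{Z_u+Z_v},
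$$

and let $g_n$ be the harmonics of $x^3$. The unforced harmonics of (1) give

$$
Z(n\Omega)\,x_n+\gamma g_n=0,\qquad n=3,5,\dots\tag{6}
$$

We claim that there is $\omega_*\in(\omega_0,\omega_2)$ such that, on $[\omega_*,\infty)$,

$$
0<\operatorname{Im}Z\le C\omega,\qquad \mu(\omega):=-\frac{\operatorname{Re}Z}{\omega^2}\ \text{ increases strictly from }0\text{ to }1 .\tag{7}
$$

To see this, put $\eta=\omega^2-\omega_0^2$ and $c=\omega_0^2-\omega_1^2=\omega_2^2-\omega_0^2$. For $\eta>0$,

$$
Z=-2(\eta+c)+\frac{(\eta+c)^2}{\eta-i\delta\omega},\qquad
\mu=\Big(1-\frac{\omega_1^2}{\omega^2}\Big)\Big(2-\frac1S\Big),\qquad
S=\frac{\eta^2+\delta^2\omega^2}{\eta(\eta+c)} .
$$

The equation $S=1/2$ is equivalent to

$$
(\omega^2-\omega_0^2)(\omega^2-\omega_2^2)+2\delta^2\omega^2=0 .\tag{8}
$$

After division by $\omega^2$, the left side has the minimum $2\delta^2-(\omega_2-\omega_0)^2$. Positive roots therefore exist exactly when $\delta\le\delta_c$, and they lie in $(\omega_0,\omega_2)$. Let $\omega_*$ be the largest. The damping bound also implies

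$$
\delta^2\le c^2/(8\omega_0^2)\le c/8 .\tag{9}
$$

The derivative $dS/d\eta$ has the sign of $(c-\delta^2)\eta^2-\delta^2\omega_0^2(2\eta+c)$. Thus $S$ first decreases and then increases to $1$. Since $S>1/2$ beyond $\omega_*$, it is increasing there. This proves the claim for $\mu$, and the claim for $\operatorname{Im}Z$ follows from the formula for $Z$.

In case (a) we also need the ratio $x_3/v_3=R(3\Omega)$, where

$$
R=1+\frac{Z_v}{Z_u}=\frac{2(\eta-i\delta\omega)}{\eta+c}.
$$

In case (b), set $R\equiv1$. In both cases $|R|$ is bounded away from zero on $[\omega_*,\infty)$, and $|R|\le2$ by (9). On $\Omega\ge\omega_*/3$, the angle $\varphi(\Omega)=\Delta\beta+\arg R(3\Omega)$ satisfies

$$
-\pi/2<\inf\varphi,\qquad\varphi\le\pi/2,\qquad\varphi\to\Delta\beta\quad(\Omega\to\infty).\tag{10}
$$

### 3.3 Existence of the steady-state responses

We now prove Theorem 1. With unknowns $(\psi,\Omega,h)$, write

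$$
x=A\cos\theta+B(z+h),\quad A=2\rho\cos\psi,\quad B=2\rho|R(3\Omega)|\sin\psi,\quad z=\cos\big(3\theta+\varphi(\Omega)\big),
$$

where $h$ is as in the Lemma. Then (6) is equivalent to $E=0$ and $h=T$, with

$$
E=Z(3\Omega)+\frac{\gamma g_3e^{-i\varphi}}{B},\qquad T_n=-\frac{\gamma g_n}{B\,Z(n\Omega)}\quad(n\ge5).
$$

**A preliminary bound.** Let $p=A\cos\theta$ and $w=B(z+h)$. Then $x^3-p^3=(3p^2+3pw+w^2)\,w$. The first factor is nonnegative, and its mean is at most $1.5A^2+0.62B^2$. The Cauchy–Schwarz inequality and $\sum_{n=5,7,\dots}n^{-2}<0.123$ give $|w|\le2B$. Hence

$$
|g_3-A^3/4|\le B\,(6A^2+2.5B^2).\tag{11}
$$

**The fixed point.** Fix a small $\psi_0>0$ and consider the closed convex set

$$
\mathcal K=[\psi_0,\pi/2]\times[\omega_*/3,\Omega_1]\times\{\|h\|^2\le6\}.
$$

By (7) and (11), we can choose $\Omega_1$ so large that $\operatorname{Re}E<0$ wherever $\Omega=\Omega_1$. Let $\Pi$ denote nearest-point projection onto the relevant factor, and map $\mathcal K$ into itself by

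$$
(\psi,\Omega,h)\mapsto\big(\Pi(\psi-\operatorname{Im}E),\ \Pi(\Omega+\operatorname{Re}E),\ \Pi T\big).
$$

This map is continuous. It is compact because $x^3$ is bounded in $L^2$ and $|Z(n\Omega)|\ge\mu(5\omega_*/3)\,n^2\Omega^2$ for $n\ge5$. Schauder's theorem gives a fixed point. At this point:

- $h=\tau T$ with $0<\tau\le1$, and $\tau=1$ if $\|h\|^2<6$;
- $\operatorname{Re}E\ge0$ if $\Omega>\omega_*/3$, and $\operatorname{Re}E\le0$ if $\Omega<\Omega_1$;
- $\operatorname{Im}E\le0$ if $\psi>\psi_0$, and $\operatorname{Im}E\ge0$ if $\psi<\pi/2$.

It remains to exclude the boundary of $\mathcal K$.

**The frequency and the tail.** The choice of $\Omega_1$ excludes $\Omega=\Omega_1$. Therefore $\operatorname{Re}E\le0$, that is,

$$
2\gamma\langle x^3z\rangle\le9B\Omega^2\mu(3\Omega).
$$

From $h=\tau T$ and the monotonicity of $\mu$,

$$
2\gamma\langle x^3h\rangle=\frac{B\Omega^2}{\tau}\sum_{n\ge5}n^2\mu(n\Omega)|h_n|^2\ \ge\ B\Omega^2\mu(3\Omega)\|h\|^2 .
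$$

Applying the Lemma to $x/B$, we obtain

$$
0<2\gamma\big\langle x^3(z-\tfrac32h)\big\rangle\le\tfrac32B\Omega^2\,\mu(3\Omega)\,\big(6-\|h\|^2\big).
$$

Thus $3\Omega>\omega_*$ and $\|h\|^2<6$. It follows that $\operatorname{Re}E=0$ and $h=T$, and that (3) holds.

**The endpoint $\psi=\pi/2$.** Here $x_1=0$. The identity $\langle x^3\,dx/d\theta\rangle=0$ reads $\sum n\operatorname{Im}(g_n\bar x_n)=0$. Together with $h=T$, it gives

$$
3B^2\operatorname{Im}E=\sum_{n\ge3}n\operatorname{Im}Z(n\Omega)\,|x_n|^2>0 .
$$

This contradicts $\operatorname{Im}E\le0$.

**The endpoint $\psi=\psi_0$.** Suppose that this case occurs along a sequence $\psi_0\to0$. Then $L=\gamma A^3/(4B)\to\infty$. By (11), $E=Z(3\Omega)+Le^{-i\varphi}+O(1)$, with a remainder bounded independently of $\psi_0$ and $\Omega_1$. Since $\operatorname{Re}E=0$ and $\operatorname{Im}E\ge0$,

$$
L\cos\varphi=9\Omega^2\mu(3\Omega)+O(1),\qquad L\sin\varphi\le3C\Omega+O(1).
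$$

If $\Omega$ stays bounded along a subsequence, then $\varphi\to-\pi/2$. If $\Omega\to\infty$, then $L$ grows at least like $\Omega^2$, so $\limsup\sin\varphi\le0$. Both alternatives contradict (10). Hence $E=0$ for small $\psi_0$, and (6) is solved.

**Recovery of the modal coordinates.** For $n\ge3$, set

$$
u_n=-\frac{\gamma g_n}{2Z_u(n\Omega)},\qquad v_n=-\frac{\gamma g_n}{2Z_v(n\Omega)} .
$$

These add up to $x_n$ by (6). In case (a), take $u_1=A$ and $v_1=0$. In case (b), take $u_1=AZ_v(\Omega)/(Z_u(\Omega)+Z_v(\Omega))$ and $v_1=A-u_1$.

The first harmonic of (1) now defines $F_u$ and $F_v$, which are equal in case (b). The functions $u,v$ lie in $H^2$ and solve (1), so they are smooth. By the definition of $R$, the level and the lag are the prescribed ones.

Finally, in case (a) with $\Delta\beta=\pi/2$ we have $v_3=2ia_2$. The imaginary part of the equation for $v_3$ is $4a_2(9\Omega^2-\omega_2^2)=\gamma\operatorname{Im}g_3$. Inserting (11), with $A=2a_1$ and $B\le4a_2$, gives (4). ∎

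## 4 Analysis of generic systems

### 4.1 The reduced equation

Consider $N$ modal coordinates governed by

$$
\ddot q+\delta D\dot q+\operatorname{diag}(\omega_j^2)\,q+\nabla V(q)=(Fe^{i\Omega t}+\mathrm{c.c.})\,f,\qquad\omega_2=3\omega_1+\sigma .\tag{12}
$$

The potential $V=O(|q|^3)$ is real analytic, and $f\in\mathbb R^N$ has $f_1\ne0$. The real matrix $D$ is arbitrary apart from the normalization $D_{22}=2$, so a single local damper is allowed. All $\omega_j$ are positive, and none with $j\ge3$ is an integer multiple of $\omega_1$. We use (2) with $u=q_1$ and $v=q_2$.

Let $d_{jn}=\omega_j^2-n^2\omega_1^2$ at $\sigma=0$. With subscripts on $V$ denoting derivatives at the origin, define

$$
\begin{aligned}
\Gamma&=\frac{V_{1112}}6-\sum_j\frac{V_{11j}V_{12j}}{2d_{j2}},\\
\alpha_1&=V_{1122}-\sum_j\Big[\frac{V_{12j}^2}{d_{j2}}+\frac{V_{12j}^2}{d_{j4}}+\frac{V_{11j}V_{22j}}{d_{j0}}\Big],\\
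\alpha_2&=\frac{V_{2222}}2-\sum_jV_{22j}^2\Big[\frac1{d_{j0}}+\frac1{2d_{j6}}\Big].
\end{aligned}\tag{13}
$$

We make the generic assumption $\Gamma\ne0$. Reversing the sign of $q_2$ if necessary, we take $\Gamma>0$.

A *small response* is a $2\pi/\Omega$-periodic solution for which $(q,F,\Omega)$ lies in a fixed, sufficiently small neighborhood of $(0,0,\omega_1)$ in $H^2\times\mathbb C\times\mathbb R$. Responses that differ by a time shift are identified. Appendix B shows that the small responses correspond exactly to the solutions of

$$
a_2P+a_1^3Q=0 .\tag{14}
$$

Here $P$ and $Q$ are analytic in $(a_1,a_2,\Delta\beta,\Omega,\delta,\sigma)$, $P$ does not depend on $\Delta\beta$, and

$$
\begin{aligned}
\operatorname{Re}P&=\omega_2^2-9\Omega^2+\alpha_1a_1^2+\alpha_2a_2^2+O\big(\delta^2+\rho^2(\rho^2+|\sigma|+|\Omega-\omega_1|)\big),\\
\operatorname{Im}P&=\delta\tilde P,\qquad\tilde P=6\Omega+O(\delta^2+\rho^2),\\
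Q&=\tilde\Gamma(\Omega,\delta,\sigma)\,e^{-i\Delta\beta}+O(\rho^2),\qquad\tilde\Gamma(\omega_1,0,0)=\Gamma,\qquad\operatorname{Im}\tilde\Gamma=O(\delta).
\end{aligned}\tag{15}
$$

The function $\tilde P$ is analytic, and the remainder in $Q$ stays $O(\rho^2)$ after differentiation in $\Delta\beta$. The factors $a_1^3$ in (14) and $\delta$ in $\operatorname{Im}P$ are exact, which is why no relation between $\delta$ and $\rho^2$ is needed below.

### 4.2 Mode complexity and localization

**Theorem 2.** *Fix a compact interval $I\subset(0,\pi)$ with $\pi/2$ in its interior. Let $\rho,\delta>0$, and let $\varepsilon=\delta+\rho^2+|\sigma|$ be sufficiently small.*

*(i) For each $\Delta\beta\in I$, there is exactly one small response of level $\rho$ and lag $\Delta\beta$. It satisfies*

$$
\frac{\sin\psi}{\cos^3\psi}=\frac{\Gamma\rho^2\sin\Delta\beta}{6\omega_1\delta}\,\big(1+O(\varepsilon)\big),\tag{16}
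$$

$$
9\Omega^2-\omega_2^2=\rho^2(\alpha_1\cos^2\psi+\alpha_2\sin^2\psi)+6\omega_1\delta\cot\Delta\beta+O\big(\varepsilon(\delta+\rho^2)\big).\tag{17}
$$

*(ii) Let $\psi_*$ be the localization angle for $\Delta\beta=\pi/2$. Every small response of level $\rho$ with $\psi\ge\psi_*$, whatever its lag, satisfies*

$$
\Delta\beta=\frac\pi2+O(\delta+\rho^2),\qquad\frac{\tan\psi}{\tan\psi_*}=1+O\big((\delta+\rho^2)^2\big).
$$

*All constants are independent of $\delta/\rho^2\in(0,\infty)$.*

*Proof.* (i) Both $\operatorname{Im}P$ and $Q$ are nonzero, so (14) forces $a_1,a_2>0$. For $\Delta\beta\in I$, the quantity $-\operatorname{Im}Q$ is bounded below by a positive constant. Equation (14) is then equivalent to

$$
\delta a_2\tilde P=-a_1^3\operatorname{Im}Q,\qquad\operatorname{Re}P=\delta\tilde P\,\frac{\operatorname{Re}Q}{\operatorname{Im}Q}.\tag{18}
$$

At $a_1=a_2=\delta=\sigma=0$, the second equation is $9\omega_1^2-9\Omega^2=0$. The implicit function theorem therefore determines $\Omega$ uniquely, with bounded derivatives. It gives $\Omega-\omega_1=O(\varepsilon)$, $\partial\Omega/\partial\Delta\beta=O(\delta)$ and (17).

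With this $\Omega$, the first equation becomes

$$
H(\psi):=\log\frac{\sin\psi}{\cos^3\psi}=\log\frac{\rho^2}{\delta}+\log\sin\Delta\beta+\log K,\qquad K=\frac{-\operatorname{Im}Q}{\tilde P\sin\Delta\beta}.\tag{19}
$$

By (15),

$$
K=\frac{\Gamma}{6\omega_1}+O(\varepsilon),\qquad\partial_\psi K=O(\rho),\qquad\partial_{\Delta\beta}K=O(\delta+\rho^2).
$$

The function $H$ maps $(0,\pi/2)$ onto $\mathbb R$, and $H'=\cot\psi+3\tan\psi\ge2\sqrt3$. Hence (19) has exactly one solution, and (16) follows.

(ii) If $\psi\ge\psi_*$, then (16) gives

$$
a_1^3/a_2=\rho^2e^{-H(\psi)}\le\rho^2e^{-H(\psi_*)}=\frac{6\omega_1\delta}{\Gamma}\big(1+O(\varepsilon)\big).
$$

The real part of (14) yields $\operatorname{Re}P=O(\delta)$, so $\Omega-\omega_1=O(\varepsilon)$. The imaginary part then yields $\sin\Delta\beta\ge1-O(\varepsilon)$. Thus $\Delta\beta\in I$, and (19) applies.

Put $b=\Delta\beta-\pi/2$ and subtract (19) at quadrature. Since $\log\cos b\le-b^2/2$,

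$$
H(\psi)-H(\psi_*)\le-\tfrac12b^2+C(\delta+\rho^2)|b|+C\rho\,(\psi-\psi_*).
$$

The left side is nonnegative, and for small $\rho$ the last term is at most half of it. Therefore $b=O(\delta+\rho^2)$ and $H(\psi)-H(\psi_*)=O((\delta+\rho^2)^2)$. The inequality $(\log\tan\psi)'\le H'$ completes the proof. ∎

## 5 Illustration of the results

### 5.1 Comparison with the slow flow

For model (1), $V=\gamma(q_1+q_2)^4/8$, so $\Gamma=\gamma/2$, $\alpha_1=3\gamma$ and $\alpha_2=3\gamma/2$. At quadrature, the leading term of (17) is

$$
\frac{9\Omega^2-\omega_2^2}{6\gamma\rho^2}=\frac{1+\cos^2\psi}{4}.
$$

This is the detuning range $[1/4,1/2]$ of [2]. In a generic system, the leading term of $(9\Omega^2-\omega_2^2)/\rho^2$ lies between $\alpha_1$ and $\alpha_2$, which may have either sign. By (16), the quadrature response localizes completely in the second mode as $\delta/\rho^2\to0$, and in the first as $\delta/\rho^2\to\infty$.

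For $\omega_1=1$ and $\omega_2=3$, Theorem 1 covers $\delta\le(3-\sqrt5)/\sqrt2\approx0.54$. This is a damping ratio of 18%, nine times the value in the numerical example of [2]. By (4), the normalized detuning stays bounded at all levels.

Case (b) uses only the properties (7). It therefore also holds for the hardening Duffing oscillator with any positive damping, for which $Z=\omega_*^2-\omega^2+2i\delta\omega$. This is an exact counterpart, at all amplitudes, of the 3:1 phase resonance in [3]. The lag is here referred to the fundamental harmonic of the response, whereas [3] refers it to the force.

### 5.2 Sharpness

The bound $\delta_c$ cannot be raised in Theorem 1(b). For $\delta>\delta_c$, Eq. (8) has no positive root, and $-\operatorname{Re}Z$ has a positive minimum on $[\omega_0,\infty)$. At quadrature, however, (3), (6) and (11) imply $\operatorname{Re}Z(3\Omega)=O(\gamma\rho^2)$. This is impossible for small $\rho$. We do not claim that the bound is sharp in case (a).

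Maximum complexity and maximum localization do not coincide exactly. Let $\rho\to0$ at fixed $\delta$ in (1), with $F_v=0$. Then $a_2/a_1^3\to\gamma/(2|Z_v(3\Omega)|)$. This limit peaks at $9\Omega^2=\omega_2^2-2\delta^2$, where $\cot\Delta\beta=-\delta/(3\Omega)$. The peak exceeds the quadrature value by the factor $(1-\delta^2/\omega_2^2)^{-1/2}$. The powers of $\delta$ in Theorem 2(ii) are thus optimal.

### 5.3 Stability in the slow flow

The theorems make no claim about stability under a fixed force. For the slow flow of [2] with $\omega_2=3\omega_1$, this question can be decided in closed form. A related model with a linear second mode is analyzed in [11].

Measure the complex amplitudes $U,W$ in units of $a_1$, and time in units of $12\omega_1/(\gamma a_1^2)$. With scaled detuning $s$ and damping $d$, the slow flow reads

$$
\begin{aligned}
U'&=i\big[9(|U|^2U+2|W|^2U+\bar U^2W)-sU\big]+\text{const},\\
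W'&=i\big[U^3+3|W|^2W+6|U|^2W-3sW\big]-dW .
\end{aligned}
$$

At quadrature, $U=1$ and $W=i\kappa$ with $\kappa=a_2/a_1$. Hence $d=1/\kappa$ and $s=2+\kappa^2$. The Jacobian with respect to $(\operatorname{Re}U,\operatorname{Im}U,\operatorname{Re}W,\operatorname{Im}W)$ is

$$
\begin{pmatrix}
-18\kappa&-7-17\kappa^2&0&-9\\
25+17\kappa^2&18\kappa&9&36\kappa\\
-12\kappa&-3&-d&-6\kappa^2\\
3&0&0&-d
\end{pmatrix}.
$$

Its characteristic polynomial is

$$
\big(\lambda(\lambda+d)+27\big)^2+m_1(\lambda+d)^2-m_2=\lambda^4+b_1\lambda^3+b_2\lambda^2+b_3\lambda+b_4,
$$

where $m_1=175+220\kappa^2+289\kappa^4$ and $m_2=162\kappa^2(7+17\kappa^2)$. We have $b_1,b_2,b_3>0$ and

$$
b_1b_2b_3-b_3^2-b_1^2b_4=4d^2(27d^2+27m_1+m_2)>0 .
$$

By the Routh–Hurwitz criterion, all eigenvalues have negative real part exactly when

$$
\kappa^2b_4=175+949\kappa^2-845\kappa^4-2754\kappa^6>0 .
$$

The threshold is $\kappa^2\approx0.543$. At exact tuning, the quadrature state of the slow flow is therefore stable until $a_2^2/\rho^2$ reaches about 35%, and unstable beyond. In particular, it is unstable when $a_1=a_2$.

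## 6 Conclusions

Maximum mode complexity does not depend on weak nonlinearity. For $\delta\le\delta_c$, the two-oscillator model has an exact $90^\circ$ response at every vibration level, with explicit bounds on its frequency and higher harmonics. At small amplitude, the findings of [2] on periodic responses hold for generic systems, with controlled errors and without a scaling relation between damping and amplitude.

At large amplitude we have not proved uniqueness, stability or maximal localization. The modal lag in Theorem 1(a) is obtained by adjusting both force amplitudes, while the single-force result concerns the lag at the spring. The quasi-periodic responses observed in [2] are not covered.

## Appendix A: Proof of the Lemma

Put $p=a\cos\theta$, $r_n=|h_n|$ and $s_n=nr_n$, so that $\sum s_n^2\le6$. The indices $l,m,n$ are odd and at least $5$. We use

$$
\sum n^{-3}=\tfrac78\zeta(3)-\tfrac{28}{27}<0.0148,\qquad\sum n^{-4}=\tfrac{\pi^4}{96}-\tfrac{82}{81}<0.002333 .
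$$

Since $\langle p^3h\rangle=0$, the left side of (5) equals $J_0+\dots+J_4$, where

$$
\begin{aligned}
J_0&=\langle(p+z)^3z\rangle=\tfrac18a^3\cos\varphi+\tfrac34a^2+\tfrac38,\\
J_1&=\tfrac32\langle(z^3+pz^2-p^2z)h\rangle,\\
J_2&=-\tfrac12\langle(9p^2+12pz+3z^2)h^2\rangle,\\
J_3&=-\tfrac12\langle(9p+7z)h^3\rangle,\\
J_4&=-\tfrac32\langle h^4\rangle .
\end{aligned}
$$

**Linear term.** The harmonics $5,7,9$ of $z^3+pz^2-p^2z$ are

$$
\tfrac14(ae^{2i\varphi}-a^2e^{i\varphi}),\qquad\tfrac14ae^{2i\varphi},\qquad\tfrac14e^{3i\varphi}.
$$

Using $\cos\varphi\ge0$ and the Cauchy–Schwarz inequality,

$$
|J_1|\le\frac{3\sqrt6}{16}\Big(\frac{a^4+a^2}{25}+\frac{a^2}{49}+\frac1{81}\Big)^{1/2}.
$$

The square root is at most $0.22a^2+0.12$. Indeed, the difference of the squares is at least $0.0084a^4-0.0077a^2+0.002$, which has negative discriminant as a quadratic in $a^2$. Hence

$$
|J_1|\le0.102a^2+0.056 .
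$$

**Cubic term.** Only products of the form $h_lh_m\bar h_n$ and their conjugates contribute to the first and third harmonics of $h^3$. With $e_{\pm1}=9a/2$ and $e_{\pm3}=7/2$,

$$
|J_3|\le\frac38\sum_{l,m}\sum_{k=\pm1,\pm3}e_k\,r_lr_mr_{l+m+k}
\le\frac38\Big(\sum\frac{e_k^2}{l^2m^2(l+m+k)^2}\Big)^{1/2}\Big(\sum s_l^2s_m^2s_{l+m+k}^2\Big)^{1/2}.
$$

The triples $(l,m,l+m+k)$ are distinct, and their last entry is strictly the largest. By symmetry, the second sum is at most $\frac13(\sum s_n^2)^3\le72$.

For $j=l+m\ge10$, we have $(j-k)^{-2}+(j+k)^{-2}\le2C_k/j^2$ with $C_1=1.031$ and $C_3=1.317$. Since $j^2\ge4lm$, the first sum is at most $\frac12(\sum n^{-3})^2(21a^2+16.2)$. Using $\sqrt X\le(X+20.25)/9$, we obtain

$$
|J_3|\le0.0333\sqrt{21a^2+16.2}\le0.078a^2+0.135 .
$$

**Quartic term.** The Hausdorff–Young inequality bounds the $L^4$ norm by the $\ell^{4/3}$ norm of the two-sided Fourier coefficients. Together with Hölder's inequality, it gives

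$$
\langle h^4\rangle\le\tfrac12\Big(\sum r_n^{4/3}\Big)^3\le\tfrac12\Big(\sum s_n^2\Big)^2\sum n^{-4}.
$$

Hence $|J_4|\le0.063$. Collecting the estimates so far,

$$
J_0+J_1+J_3+J_4\ge0.57a^2+0.121 .\tag{20}
$$

**Quadratic term.** Let $M_j=\sum_nr_nr_{n+j}$. For $j=0,2,4,6$ and any phase $\chi$, we have $|\langle\cos(j\theta+\chi)h^2\rangle|\le M_j/2$. Therefore

$$
|J_2|\le\tfrac38\big[(3a^2+1)M_0+(3a^2+4a)M_2+4aM_4+M_6\big].
$$

Insert

$$
r_nr_{n+2}\le\tfrac14r_n^2+r_{n+2}^2,\qquad r_nr_{n+4}\le\tfrac17r_n^2+\tfrac74r_{n+4}^2,\qquad r_nr_{n+6}\le\tfrac1{12}r_n^2+3r_{n+6}^2 .
$$

The bracket is then at most $\sum c_nr_n^2$, with $c_n$ as in the table. Thus $|J_2|\le\max_n9c_n/(4n^2)$.

| $n$ | $c_n$ | Lower bound for $0.57a^2+0.121-9c_n/(4n^2)$ |
|---|---|---|
| $5$ | $\frac{15}4a^2+\frac{11}7a+\frac{13}{12}$ | $0.232a^2-0.142a+0.023$ |
| $7$ | $\frac{27}4a^2+\frac{39}7a+\frac{13}{12}$ | $0.260a^2-0.256a+0.071$ |
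| $9$ | $\frac{27}4a^2+\frac{88}7a+\frac{13}{12}$ | $0.382a^2-0.350a+0.090$ |
| $\ge11$ | $\frac{27}4a^2+\frac{88}7a+\frac{49}{12}$ | $0.444a^2-0.234a+0.045$ |

Each quadratic in the last column has negative discriminant and is therefore positive. With (20), this proves (5). ∎

## Appendix B: Derivation of the reduced equation

We use Lyapunov–Schmidt reduction with symmetry [12], treating the force as an unknown. Let $U$ and $W$ be the coefficients of $e^{i\theta}$ in $q_1$ and of $e^{3i\theta}$ in $q_2$. Regard (12) as an analytic equation from $H^2$ to $L^2$ of the circle, and set aside the third harmonic of its second component.

Linearize the other equations at $q=0$, $F=0$, $\Omega=\omega_1$, $\delta=\sigma=0$, with respect to $F$ and the remaining Fourier coefficients. The first harmonic of the first component determines $F$, because $f_1\ne0$. Every other coefficient is multiplied by $d_{jn}$, which is nonzero and grows like $n^2$. The linearization is thus an isomorphism.

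The implicit function theorem determines these unknowns uniquely and analytically. What remains is one complex equation, $G(U,W;\Omega,\delta,\sigma)=0$.

By uniqueness, $G$ inherits two symmetries of (12). Time shifts give

$$
G(e^{i\chi}U,e^{3i\chi}W)=e^{3i\chi}G(U,W),
$$

so the series of $G$ contains only monomials $U^j\bar U^kW^l\bar W^m$ with $j-k+3(l-m)=3$. Time reversal gives

$$
G(\bar U,\bar W;\Omega,-\delta,\sigma)=\overline{G(U,W;\Omega,\delta,\sigma)} .
$$

The real parts of the coefficients are therefore even in $\delta$, and the imaginary parts are odd. The same parity argument is used in [8].

Set $U=a_1$ and $W=a_2e^{i\Delta\beta}$, and multiply $G$ by $e^{-i\Delta\beta}$. The monomials with $j=k$ have $l=m+1$, and they sum to $a_2P$ with $P$ independent of $\Delta\beta$. All others have $|j-k|\ge3$, and they sum to $a_1^3Q$. Among the latter, only $U^3$ has degree below five. This gives (14).

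The coefficient of $W$ is $\omega_2^2-9\Omega^2+6i\delta\Omega+O(\delta^2)$, since off-diagonal damping acts back on the second mode only at second order.

It remains to find the cubic coefficients at $\Omega=\omega_1$, $\delta=\sigma=0$. Quadratic terms generate only even harmonics, so $F$ is of third order. To second order, the coefficients $q_{j,n}$ of $e^{in\theta}$ in $q_j$ are

$$
q_{j,0}=-\frac{V_{11j}|U|^2+V_{22j}|W|^2}{d_{j0}},\qquad q_{j,2}=-\frac{\frac12V_{11j}U^2+V_{12j}\bar UW}{d_{j2}},
$$

$$
q_{j,4}=-\frac{V_{12j}UW}{d_{j4}},\qquad q_{j,6}=-\frac{V_{22j}W^2}{2d_{j6}} .
$$

The cubic part of $G$ is

$$
\tfrac16V_{1112}U^3+V_{1122}|U|^2W+\tfrac12V_{2222}|W|^2W+\sum_j\big[V_{12j}(Uq_{j,2}+\bar Uq_{j,4})+V_{22j}(Wq_{j,0}+\bar Wq_{j,6})\big].
$$

By (13), this equals $\Gamma U^3+(\alpha_1|U|^2+\alpha_2|W|^2)W$. Analyticity and the parity in $\delta$ now give (15).
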